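\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\given}{\,|\,}
\newcommand{\PP}{\mathbb P_n}
\DeclareMathOperator{\sgn}{sgn}

\title{Heavy-tailed series priors without tempering:\\ exact adaptive rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agapiou and Castillo showed that series priors with heavy-tailed coefficients and fixed scales adapt to smoothness, up to logarithmic factors, in Gaussian white noise. In density estimation and classification they treated tempered posteriors, and conjectured that the standard posterior has the same rates. We prove this conjecture under weaker tail assumptions. We find the exact logarithmic factor in white noise, show that a heavier tail lowers it to the least value allowed for separable rules, and remove it in all three models by grouping coefficients in short blocks. In density estimation, a truncated heavy-tailed prior attains the exact minimax rate in supremum norm for every H\"older exponent $\beta>0$. Without truncation, the posterior of a Student prior can be inconsistent in that norm.
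\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian procedures usually adapt to smoothness through a random regularity, scale or truncation level. Agapiou and Castillo \cite{AC} found that heavy tails can replace all of these. They draw the basis coefficients of the unknown function independently as
\begin{equation}\label{prior}
f_k=\sigma_k\zeta_k,\qquad \sigma_k=e^{-(\log k)^2},
\end{equation}
with i.i.d.\ heavy-tailed $\zeta_k$, and call this an oversmoothed heavy-tailed (OT) prior. Their main theorem concerns Gaussian white noise. If $\zeta_1$ has a second moment, the posterior contracts around a $\beta$-smooth truth at rate $n^{-\beta/(2\beta+1)}$ times a power of $\log n$, for every $\beta>0$.

Their proof uses the product form of the white noise posterior. In other models they raise the likelihood to a power $\rho<1$, because heavy tails seem to rule out the sieves required by the general theory \cite{GGV}. They conjecture that their results for density estimation and classification \cite[Theorems 8 and 9]{AC} also hold for $\rho=1$. The problem is still listed as open in \cite[Section 5]{DFG}. We solve it here, and then study the logarithmic factor and the supremum norm.

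\medskip
\emph{Bases and regularity balls.} Let $(\ph_k)_{k\ge1}$ be an orthonormal basis of $L^2[0,1]$ and $f_k=\langle f,\ph_k\rangle$. Set
\[
\cS^\beta(L)=\Big\{f:\sum_kk^{2\beta}f_k^2\le L^2\Big\},\qquad
\cH^\beta(L)=\big\{f:|f_k|\le Lk^{-\beta-1/2}\text{ for all }k\big\}.
\]
For the Sobolev ball $\cS^\beta(L)$ the basis is arbitrary, and the domain may also be $[0,1]^d$. For the H\"older ball $\cH^\beta(L)$ we use the Haar basis or a H\"older continuous boundary-corrected Daubechies basis, listed by increasing resolution. Level $l$ then corresponds to $k\asymp2^l$, and the following standard properties hold \cite[Chapter 4]{GN}.
\begin{itemize}
\item[(W1)] $\ph_k$ vanishes outside an interval $S_k$ of length at most $C/k$, and $\|\ph_k\|_\infty\le C\sqrt k$. For each $l$, a point lies in at most $C$ of the $S_k$ with $2^l\le k<2^{l+1}$.
\item[(W2)] Constants belong to the span of $\ph_1,\dots,\ph_{k_0}$ for some $k_0$. Thus $\int\ph_k=0$ for $k>k_0$.
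\item[(W3)] For some $s=s(\beta)>0$, every $f\in\cH^\beta(L)$ has oscillation at most $Ck^{-s}$ on $S_k$.
\end{itemize}
By (W1),
\begin{equation}\label{sup}
\Big\|\sum_ka_k\ph_k\Big\|_\infty\le C\sum_{l\ge0}2^{l/2}\max_{2^l\le k<2^{l+1}}|a_k|.
\end{equation}

\emph{Models.} We write $\Pi[\cdot\given X]$ for the standard posterior. It is studied under a true $f_0$ in a class $\cF$, with a loss $d$, in three models.
\begin{itemize}
\item[(N)] \emph{White noise.} One observes independent $X_k\sim\mathcal N(f_k,1/n)$, $k\ge1$. Here $d(f,f_0)=\|f-f_0\|_2$, and $\cF$ is $\cS^\beta(L)$ or $\cH^\beta(L)$.
\item[(D)] \emph{Density estimation.} One observes an $n$-sample from $p_f=e^f/\int e^f$. Here $d(f,f_0)=\|p_f-p_{f_0}\|_1$ and $\cF=\cH^\beta(L)$.
\item[(C)] \emph{Classification.} One observes $n$ i.i.d.\ pairs $(X_i,Y_i)$, with $X_i\sim G$ and $P(Y_i=1\given X_i)=\Lambda(f(X_i))$ for the logistic function $\Lambda$. Here $d(f,f_0)=\|\Lambda\circ f-\Lambda\circ f_0\|_{L^1(G)}$. Either $\cF=\cH^\beta(L)$ and $G$ is arbitrary, or $\cF=\cS^\beta(L)$ and $G$ has a bounded density.
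\end{itemize}
The bound on the design density is not stated in \cite[Theorem 9]{AC}. It serves to pass from $L^2$-balls to $L^2(G)$-balls in the prior mass condition, a step that tempered posteriors need as well.

\medskip
\emph{Heavy-tailed priors.} Let the $f_k$ be independent with laws $\pi_k$, and put $\bar\pi_k(t)=\pi_k(|x|>t)$. For $b\ge1$ and $\alpha>0$ we use the following conditions.
\begin{itemize}
\item[(P1)$_b$] For every $A$ there is $C$ such that $\pi_k([x-t,x+t])\ge t\,e^{-C\log^b(ek)}$ for all $k$, $|x|\le A$ and $0<t\le1$.
\item[(P2)$_\alpha$] There are $c>1$ and $C$ such that $\bar\pi_k(x^\alpha k^{-\alpha-1/2})\le Cx^{-c}$ for $1\le x\le k$.
\item[(P3)$_b$] There is $c>0$, with $c>5$ if $b=1$, such that for every $B>0$ one has $\bar\pi_k(k^{-B})\le e^{-c\log^bk}$ for all large $k$.
\end{itemize}
Condition (P3)$_b$ implies (P2)$_\alpha$ for every $\alpha$. None of the conditions implies a moment.

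To see what they cover, let $f_k=\sigma_k\zeta_k$. As in \cite{AC}, suppose that $\zeta_k$ has a symmetric density $h$, decreasing on $(0,\infty)$, with $\log(1/h(x))\le c_1(1+\log^{1+\kappa}(1+x))$ for $x>0$. Suppose also that $P(|\zeta_1|>x)\le Cx^{-\nu}$ for some $\nu>0$. The density of $f_k$ on $[-A,A]$ is at least $\sigma_k^{-1}h(A/\sigma_k)$, and we obtain the following.
\begin{itemize}
\item The \emph{OT priors}, with $\log(1/\sigma_k)\asymp\log^{1+\delta}k$ as $k\to\infty$ for some $\delta>0$, satisfy (P1)$_{(1+\kappa)(1+\delta)}$ and (P3)$_{1+\delta}$. This includes the wavelet scales $2^{-l^2}$. For Student, Cauchy and horseshoe variables, $\kappa=0$ and the two exponents agree.
\item The \emph{HT$(\alpha)$ priors}, with $\sigma_k\asymp k^{-1/2-\alpha}$, satisfy (P1)$_{1+\kappa}$. They satisfy (P2)$_\alpha$ if $\nu\alpha>1$.
\end{itemize}
A heavier tail gives $b=1$. The \emph{critical OT prior} is \eqref{prior} with
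\begin{equation}\label{crit}
h(x)\propto(e+|x|)^{-1}\exp\big(-6\sqrt{\log(e+|x|)}\big).
\end{equation}
Here the density of $f_k$ on $[-A,A]$ is at least $c_Ak^{-6}$, which gives (P1)$_1$. Also $P(|\zeta_1|>x)\le C\exp(-5.9\sqrt{\log(e+x)})$, and $\log(k^{-B}/\sigma_k)\ge(\log k-B)^2$ when $\log k\ge B$. This gives (P3)$_1$. Tails of this slowly varying kind are used in robust Bayesian analysis \cite{Des}.

\medskip
\emph{Outline of the results.} Throughout, unless stated otherwise,
\begin{equation}\label{rate}
\eps_n=\Big(\frac{\log^bn}{n}\Big)^{\beta/(2\beta+1)}.
\end{equation}
In Section \ref{sec:std} we show that the standard posterior contracts at rate $\eps_n$ in all three models, that this rate is sharp in white noise, and that a block version of the prior attains $n^{-\beta/(2\beta+1)}$. Section \ref{sec:sup} gives the rate $\eps_n$ in supremum norm and a counterexample for untruncated priors. Open questions are in Section \ref{sec:disc} and proofs in Section \ref{sec:proofs}.

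\medskip
\emph{Comparison with earlier work.}
\begin{itemize}
\item \emph{Heavy tails.} In model (N), Agapiou, Castillo and Egels \cite{ACE} proved the upper bound \eqref{rate} for OT priors, up to an arbitrary diverging factor, with $b=(1+\kappa)(1+\delta)>1$ and tails no heavier than Cauchy. They reach $b=1$ with a horseshoe prior whose scale and truncation depend on $n$. The upper bounds for $p$-exponential tails in \cite{ACE2} concern tempered posteriors.
\item \emph{Rates without logarithms.} These were obtained in white noise by Hoffmann, Rousseau and Schmidt-Hieber \cite{HRS}, and in several models by Gao and Zhou \cite{GZ}. For densities, \cite{GZ} obtain Hellinger rates over Sobolev balls with $\beta>1/2$, after conditioning the prior on a known bound for $\sum|f_k|$.
\item \emph{Densities in supremum norm.} Castillo \cite{C14} obtained non-adaptive rates for log-density priors, and \cite{CM} obtained adaptive rates for P\'olya trees with $\beta\le1$. The closest result is Naulet's \cite{Nau}, for truncated spike-and-slab log-density priors with very light-tailed slabs. His rate is minimax for $\beta>1/2$ and loses a factor $\log n$ for $\beta\le1/2$.
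\item \emph{Methods.} Sieves that bound the number of non-negligible coefficients are familiar from shrinkage priors in linear regression \cite{SL}, and our tests are based on Yatracos sets \cite{Yat}. The lower bound follows the method of \cite{C08}. Blocks of logarithmic size come from block thresholding \cite{Cai99}. Splitting the parameter space according to the set of deviating coefficients is an idea of \cite{HRS,Nau}.
\end{itemize}

\section{Contraction of the standard posterior}\label{sec:std}

\subsection{Independent coefficients}

\begin{theorem}\label{thm:main}
Assume {\rm(P1)}$_b$ and {\rm(P2)}$_\alpha$, and let $0<\beta\le\alpha$ and $L>0$. In each of the models {\rm(N)}, {\rm(D)} and {\rm(C)} there is $M$ such that
\[
\sup_{f_0\in\cF}E_{f_0}\Pi[d(f,f_0)>M\eps_n\given X]\to0 .
\]
\end{theorem}

This proves the conjecture of \cite{AC}. For OT priors the theorem applies to every $\beta>0$. It gives the rates of \cite[Theorems 8 and 9]{AC}, with any tail index $\nu>0$ in place of $\nu=2$. For HT$(\alpha)$ priors, $\nu\alpha>1$ includes the cases $\nu=2$, $\alpha>1/2$ and $\nu=1$, $\alpha>1$ considered there, and our rate is smaller by at least a factor $(\log n)^{1/(2\beta+1)}$.

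The critical OT prior depends on neither $n$ nor $\beta$, and has rate $(\log n/n)^{\beta/(2\beta+1)}$ for all $\beta>0$. By a result of Cai \cite{Cai08}, this is the least price that an estimator acting separately on each coordinate must pay for adaptation in model (N).

The proof rests on the fact that good sieves do exist. A heavy-tailed prior cannot make one large coefficient exponentially unlikely, but it does make many large coefficients exponentially unlikely. The sieve therefore restricts which coefficients are large and leaves their size free. Tests based on Vapnik--Chervonenkis (VC) classes need no bound on the size.

\subsection{The logarithmic factor is exact}

The prior \emph{truncated at $N_n$} is obtained by setting $f_k=0$ for $k>N_n$.

\begin{theorem}\label{thm:lower}
Assume {\rm(P1)}$_b$ and {\rm(P3)}$_b$ with the same $b$, and let $\beta,L>0$. In model {\rm(N)} there are $m>0$ and $f_{0,n}\in\cF$ such that
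\[
E_{f_{0,n}}\Pi[\|f-f_{0,n}\|_2\le m\eps_n\given X]\to0 .
\]
The same holds in model {\rm(D)} for the loss $\|p_f-p_{f_{0,n}}\|_\infty$. Both statements also hold for the prior truncated at any $N_n\ge n^{1/(2\beta+1)}$.
\end{theorem}

For \eqref{prior} with Student variables, the exact rate in \cite[Theorem 1]{AC} is therefore $(\log^2n/n)^{\beta/(2\beta+1)}$.

\subsection{Removing the logarithmic factor}

Partition the indices into consecutive blocks, the block that starts at $k$ having length $m_k=\lceil\log^2(ek)\rceil$. Fix $\nu>0$. The \emph{block OT prior} draws the blocks independently. On the block that starts at $k$, the coefficient vector is $e^{-(\log k)^2}$ times a standard $m_k$-variate Student vector with $\nu$ degrees of freedom.

\begin{theorem}\label{thm:block}
Let $\Pi$ be the block OT prior and let $\beta,L>0$. In each of the models {\rm(N)}, {\rm(D)} and {\rm(C)} there is $M$ such that
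\[
\sup_{f_0\in\cF}E_{f_0}\Pi\big[d(f,f_0)>Mn^{-\beta/(2\beta+1)}\given X\big]\to0 .
\]
\end{theorem}

This is the minimax rate (in model (C), for design densities bounded above and below). One fixed prior attains it for all $\beta>0$ and all radii $L$.

\section{Supremum-norm loss}\label{sec:sup}

\subsection{Exact rates for all H\"older exponents}

\begin{theorem}\label{thm:sup}
Assume {\rm(P1)}$_b$ and {\rm(P3)}$_b$ with the same $b$, and let $\beta,L>0$. There is $M$ such that the following hold.
\begin{itemize}
\item[(i)] In model {\rm(N)},
\[
\sup_{f_0\in\cH^\beta(L)}E_{f_0}\Pi[\|f-f_0\|_\infty>M\eps_n\given X]\to0.
\]
\item[(ii)] In model {\rm(D)}, for the prior truncated at $N_n$, where $n^{1/(2\beta+1)}\le N_n=o(n/\log n)$,
\[
\sup_{f_0\in\cH^\beta(L)}E_{f_0}\Pi[\|p_f-p_{f_0}\|_\infty>M\eps_n\given X]\to0 .
\]
\end{itemize}
\end{theorem}

The choice $N_n=\lfloor n/\log^2n\rfloor$ serves for every $\beta$. By Theorem \ref{thm:lower}, both rates are sharp. For the critical OT prior they equal the minimax rate $(\log n/n)^{\beta/(2\beta+1)}$. This avoids the logarithmic losses of \cite[Theorem 3]{AC} and, for $\beta\le1/2$, of \cite{Nau}.

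\subsection{The truncation cannot be dropped}

Part (ii) is false for the untruncated Student OT prior.

\begin{theorem}\label{thm:counter}
Consider model {\rm(D)} with the Haar basis. Let the coefficients at level $j\ge0$ be independent Student variables with $\nu>0$ degrees of freedom, multiplied by $2^{-j^2}$. There is a fixed $f_0\in\cH^{1/100}(2)$ such that, along a subsequence of sample sizes,
\[
E_{f_0}\Pi\big[\|p_f-p_{f_0}\|_\infty\le\tfrac12\inf p_{f_0}\given X\big]\to0 .
\]
\end{theorem}

The same posterior contracts in $L^1$ by Theorem \ref{thm:main}. The failure comes from deep, narrow holes in the density, placed between the observations. The likelihood does not penalise them. A hole has wavelet coefficients at many levels, and these can cancel coefficients of $f_0$ that are costly under the prior.

\section{Discussion}\label{sec:disc}

Tempering is not needed for heavy-tailed series priors in the losses of Section \ref{sec:std}. Their logarithmic factor is governed by the prior cost $\log^bk$ of a non-negligible $k$-th coefficient. A block of length comparable to this cost shares it among its coordinates, which is why the factor disappears in Theorem \ref{thm:block}.

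\emph{Open directions.} Theorem \ref{thm:counter} concerns a small exponent, which we have not optimised. We do not know from which smoothness, if any, the untruncated prior attains the rate $\eps_n$ in supremum norm. We have not treated that norm in classification or for the block prior, and Theorem \ref{thm:lower} does not cover the $L^1$ losses.

\section{Proof of the main results}\label{sec:proofs}

Constants may change from line to line and are uniform over $f_0\in\cF$, and $n$ is large. The symbol $\|\cdot\|$ means $\|\cdot\|_2$ when $\cF=\cS^\beta(L)$ and $\|\cdot\|_\infty$ when $\cF=\cH^\beta(L)$. In both cases $\|\sum_{k>K}f_{0,k}\ph_k\|\le CK^{-\beta}$. We write $f^I=\sum_{k\in I}f_k\ph_k$, $\cL_n(f)$ for the likelihood ratio of $f$ to $f_0$, and $\PP$ for the empirical measure. Lemmas \ref{lem:den} and \ref{lem:test} are at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
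We verify the two hypotheses of Lemma \ref{lem:test}. Let $K=\lceil(n/\log^bn)^{1/(2\beta+1)}\rceil$, so that $K^{-\beta}\le\eps_n$ and $K\log^bn\asymp n\eps_n^2$. Choose $a\in(0,\alpha)$ with $c':=c(1-a/\alpha)>1$. For $k>K$ put $\tau_k=K^{a-\alpha}k^{-a-1/2}$. Condition (P2) with $x=(k/K)^{1-a/\alpha}$ gives
\[
w_k:=\bar\pi_k(\tau_k)\le C(K/k)^{c'}.
\]
By Parseval's identity or \eqref{sup},
\begin{equation}\label{rem}
\Big\|\sum_{k>K}a_k\ph_k\Big\|\le CK^{-\alpha}\le C\eps_n\qquad\text{whenever }|a_k|\le\tau_k\text{ for all }k>K.
\end{equation}
In particular, by Borel--Cantelli, the prior series converges in $\|\cdot\|$ almost surely. Let $N=A_0K$, where the integer $A_0\ge3$ is so large that $w_k\le1/2$ for $k>N$.

\emph{Prior mass.} Suppose $|f_k-f_{0,k}|\le n^{-2}$ for $k\le N$ and $|f_k|\le\tau_k$ for $k>N$. Then $\|f-f_0\|\le C\eps_n$. By (P1), this event has prior probability at least
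\[
\exp\Big(-CN\log^bn-2\sum_{k>N}w_k\Big)\ge e^{-Cn\eps_n^2}.
\]

\emph{Sieve.} Let $S(f)=\{k>N:|f_k|>\tau_k\}$. For $S\subset(N,\infty)$ put $\omega(S)=\sum_{k\in S}\log(k/K)$, and note that $\omega(S)\ge|S|$. With $t=(c'-1)/2$, independence gives
\[
\int e^{t\omega(S(f))}d\Pi(f)\le\prod_{k>N}\big(1+w_k(k/K)^t\big)\le e^{CK}.
\]
Given $D$, we therefore have $\Pi[\omega(S(f))>R]\le e^{-Dn\eps_n^2}$ when $R$ is a large multiple of $n\eps_n^2$. Let $\cI_n$ consist of the sets $\{1,\dots,N\}\cup S$ with $\omega(S)\le R$. Each has at most $N+R$ elements, and
\[
|\cI_n|\le e^{2R}\sum_Se^{-2\omega(S)}\le e^{2R}\prod_{k>K}\big(1+(K/k)^2\big)\le e^{2R+K}.
\]
If $\omega(S(f))\le R$, then \eqref{rem} gives $\|f-f^I\|\le C\eps_n$ for $I=\{1,\dots,N\}\cup S(f)\in\cI_n$.

The proof is unchanged for a prior truncated at $N_n\ge n^{1/(2\beta+1)}$, since then $N\le N_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
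The prior mass bound just proved is uniform over $\cF$, so Lemma \ref{lem:den} applies with a constant $A'$. Let $K$ be as above and let $K'=AK$ for a large integer $A$. Put
\[
t=L(2K')^{-\beta-1/2},\qquad f_{0,n}=t\sum_{K'<k\le2K'}\ph_k\in\cF .
\]
Consider the set of $f$ with $\sum_{K'<k\le2K'}(f_k-t)^2\le K't^2/8$. For such $f$, at least $K'/2$ of these coefficients satisfy $|f_k|\ge t/2>k^{-\beta-1}$. By (P3), the set has prior mass at most
\[
2^{K'}\exp\big(-\tfrac c2K'\log^bK'\big)\le e^{-c''An\eps_n^2},
\]
where $c''>0$ does not depend on $A$. If $c''A\ge A'+1$, its posterior mass tends to zero. Since $\sqrt{K'}\,t\asymp A^{-\beta}\eps_n$, this proves the claim in model (N).

In model (D), $\|p_f-p_{f_{0,n}}\|_\infty\le m\eps_n$ implies $\|\log(p_f/p_{f_{0,n}})\|_2\le Cm\eps_n$. By (W2), this logarithm has coefficients $f_k-t$ for $K'<k\le2K'$. So $f$ lies in the same set when $m$ is small.
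\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
We apply Lemma \ref{lem:test} with $\eps_n=n^{-\beta/(2\beta+1)}$. Let $K=n\eps_n^2=n^{1/(2\beta+1)}$. Call a block \emph{low} if it starts at some $k\le K$, and \emph{high} otherwise. The low blocks cover $\{1,\dots,N\}$ with $N\le2K$.

\emph{Low blocks.} Consider the block that starts at $k$. Write $m=m_k$ and $\sigma=e^{-(\log k)^2}$, and let $y\in\mathbb R^m$ be the vector of true coefficients. The prior vector is $\sigma\lambda Z$, where $Z\sim\mathcal N(0,I_m)$ and $\nu/\lambda^2\sim\chi^2_\nu$ are independent. Put
\[
\rho^2=1/n+|y|^2/m+\sigma^2 .
\]
Since $\sigma\le\rho\le C$ and $\log(1/\sigma)\le m$, the event $\rho\le\sigma\lambda\le2\rho$ has probability at least $c(\sigma/\rho)^\nu\ge e^{-Cm}$. The cube $y+[-n^{-1/2},n^{-1/2}]^m$ lies in the centred ball of radius $2\rho\sqrt m$. Given $\lambda$ in the above event, the density of $\sigma\lambda Z$ on the cube is therefore at least $(8\pi\rho^2)^{-m/2}e^{-2m}$. Hence the cube has prior mass at least $e^{-Cm}(n\rho^2)^{-m/2}$.

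The blocks that start in $[2^l,2^{l+1})$ have total length at most $C2^l$, and for them $\sum(|y|^2+m\sigma^2)\le C2^{-2l\beta}$. We use concavity of the logarithm and the fact that $x\log(1+z/x)$ increases in $x$. This gives, for these blocks,
\[
\sum m\log(n\rho^2)\le C2^l\log\big(1+C(K/2^l)^{2\beta+1}\big).
\]
The sum over $2^l\le K$ is at most $CK$. So with prior probability at least $e^{-CK}$ we have $|f_j-f_{0,j}|\le n^{-1/2}$ for all $j\le N$. On this event $\|\sum_{j\le N}(f_j-f_{0,j})\ph_j\|\le C\sqrt{K/n}=C\eps_n$.

\emph{High blocks.} Call the high block that starts at $k$ \emph{active} if one of its coefficients exceeds $k^{-\beta-1}$ in absolute value. This has probability at most $Cm_k(\sigma k^{\beta+1})^\nu\le e^{-\nu m_k/2}$, which is summable. The inactive high blocks together contribute at most $CK^{-\beta}$ to $\|f\|$. With probability at least $1/2$ no block is active, and the prior mass condition follows.

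Let $S$ be the union of the active blocks. Then $\int e^{\nu|S|/4}d\Pi\le\prod_k(1+e^{-\nu m_k/4})\le C$. The number of unions of blocks with at most $R$ elements is at most $e^R\prod_k(1+e^{-m_k})\le Ce^R$. The sieve condition thus holds with the sets $\{1,\dots,N\}\cup S$, $|S|\le R$, where $R$ is a large multiple of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Write $\gamma=\log^bn$, $\eps=\eps_n$ and $K=\lceil A(n/\gamma)^{1/(2\beta+1)}\rceil$ with $A\ge1$. In this proof $C$ and $C_0$ do not depend on $A$ or on the constants $k_1,M_0,M$ introduced below. The sample size is large in terms of all of them. For $k>K$,
\begin{equation}\label{rel}
K^{-\beta}\le\eps,\qquad\frac{\gamma}{2An}\le\frac{\eps^2}K\le\frac\gamma n,\qquad nf_{0,k}^2\le\frac{L^2\gamma}A,\qquad\gamma\le C\log^bk .
\end{equation}
Given $C_0$, condition (P3) lets us fix $A$ so large that, for every $B$,
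\begin{equation}\label{series}
\sum_{k>K}\bar\pi_k(k^{-B})\,e^{\theta_k}\to0,\qquad\text{where }\theta_k=4\log k+C_0A^{-1}\log^bk .
\end{equation}
This is where $c>5$ is used when $b=1$.

\medskip
\emph{Part (i).} With probability tending to one, $\sqrt n|X_k-f_{0,k}|$ is at most $2\sqrt{\log n}$ for all $k\le K$ and at most $\sqrt{3\log k}$ for all $k>K$. On this event we apply Bayes' formula to each coordinate. For $k\le K$ and large $D$, (P1) gives
\[
\Pi\big[|f_k-X_k|>\sqrt{D\gamma/n}\given X\big]\le\frac{e^{-D\gamma/2}}{e^{-1/2}\,\pi_k([X_k-n^{-1/2},X_k+n^{-1/2}])}\le n^{-2}.
\]
For $k>K$ we have $k^{-\beta-1}\le n^{-1/2}$ and $\bar\pi_k(k^{-\beta-1})\le1/2$. By \eqref{rel},
\[
\Pi\big[|f_k|>k^{-\beta-1}\given X\big]\le2\bar\pi_k(k^{-\beta-1})\,e^{(\sqrt n|X_k|+1)^2/2}\le2\bar\pi_k(k^{-\beta-1})\,e^{\theta_k}.
\]
By \eqref{series}, the sum of all these posterior probabilities tends to zero. Outside the corresponding events, \eqref{sup} bounds $\|f-f_0\|_\infty$ by a multiple of $\sqrt{K\gamma/n}+K^{-\beta}$, which is $O(\eps)$.

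\medskip
\emph{Part (ii).} Write $N=N_n$, $p_0=p_{f_0}$ and $\ell(f)=n\PP f-n\log\int e^f$. The density $p_0$ is bounded above and below, uniformly over the class. Let $\bar p_k$ be its value at some point of $S_k$. By (W3), $|p_0-\bar p_k|\le Ck^{-s}$ on $S_k$. Put $a=\frac12\min(s,\beta,1)$.

\emph{Step 1: the data.} Let $\xi_k=\PP\ph_k-\int p_0\ph_k$. Bernstein's inequality gives
\[
P_{f_0}\Big(|\xi_k|>\sqrt{2\bar p_k(1+Ck^{-s})t/n}+C\sqrt k\,t/n\Big)\le2e^{-t}.
\]
Take $t=2\log n$ for $k\le K$ and $t=1.2\log k$ for $K<k\le N$. Since $N\log n=o(n)$, with probability tending to one
\begin{equation}\label{noise}
|\xi_k|\le C\sqrt{\frac{\log n}n}\quad(k\le K),\qquad|\xi_k|\le\sqrt{\frac{2.5\,\bar p_k\log k}n}\quad(K<k\le N).
\end{equation}
The rest of the proof is deterministic and assumes \eqref{noise}.

\emph{Step 2: resetting the deviating coefficients.} Take constants $k_1\ge k_0$, $M_0\ge1$ and $M\ge M_0\sqrt{k_1}$, to be fixed in this order. For $k_1<k\le K$ let
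\[
\tau_k=M\eps k^{-1/2}\big(k^{-a}+(k/K)^a\big).
\]
By \eqref{rel}, $n\tau_k^2\ge nM^2\eps^2/K\ge M^2\gamma/(2A)$.

For $f$ in the span of $\ph_1,\dots,\ph_N$, let $g$ be the projection of $f-f_0-\int(f-f_0)$ on the span of $\ph_1,\dots,\ph_{k_1}$. By (W2), $\int g=0$. Define a set of indices $I_1$ as follows.
\begin{itemize}
\item \emph{Type 1:} if $\|g\|_2>M_0\eps$, let $I_1=\{1,\dots,K\}$.
\item \emph{Type 2:} otherwise, let $I_1=\{k_1<k\le K:|f_k-f_{0,k}|>\tau_k\}$.
\end{itemize}
Let $I_2=\{K<k\le N:|f_k|>n^{-2}\}$ and $I=I(f)=I_1\cup I_2$. Let $f^*$ be obtained from $f$ by replacing $f_k$ with $f_{0,k}$ for $k\in I_1$ and with $0$ for $k\in I_2$. Put
\[
u=f-f^*,\qquad q=p_{f^*},\qquad v=\log(q/p_0).
\]
We have $\|v\|_\infty\le2\|f^*-f_0-\int(f^*-f_0)\|_\infty$, and we bound the right side by \eqref{sup}. The indices $k>K$ contribute at most $C(n^{-2}\sqrt N+K^{-\beta})\le C\eps$. For type 1 there is no other contribution. For type 2 the indices $k\le k_1$ contribute $\|g\|_\infty\le C\sqrt{k_1}M_0\eps$, and those in $(k_1,K]$ contribute at most $CM\eps$. Thus
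\begin{equation}\label{vbound}
\|v\|_\infty\le C\eps\quad\text{(type 1)},\qquad\|v\|_\infty\le CM\eps\quad\text{(type 2)}.
\end{equation}
If $I(f)=\emptyset$, then $f=f^*$ and $\|p_f-p_0\|_\infty\le CM\eps$. It remains to prove that $\Pi[I(f)\ne\emptyset\given X]\to0$.

\emph{Step 3: the score at $f^*$.} Let $Z_k=\PP\ph_k-\int q\ph_k=\xi_k-\int(q-p_0)\ph_k$. Since $\|\ph_k\|_1\le Ck^{-1/2}$, we have $|Z_k-\xi_k|\le CM\eps k^{-1/2}$ for every $k$. Therefore
\begin{equation}\label{small}
\Big\|\sum_{k\in I}Z_k\ph_k\Big\|_\infty\le C\sqrt{N\log n/n}+CM\eps\log n\to0 .
\end{equation}
For a finer bound, write $q-p_0=\bar p_kv+(p_0-\bar p_k)v+p_0(e^v-1-v)$. For $k>k_0$ we have $v_k=f_k^*-f_{0,k}$, and so
\begin{equation}\label{score}
|Z_k|\le|\xi_k|+C|f^*_k-f_{0,k}|+CM\eps k^{-1/2}(k^{-s}+M\eps).
\end{equation}

For $k\in I_2$ we have $f_k^*=0$, and the last term in \eqref{score} is $o(\sqrt{\gamma/n})$. We combine \eqref{rel} and \eqref{noise} with $(x+y)^2\le1.2x^2+6y^2$. For a suitable $C_0$ this gives
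\begin{equation}\label{high}
\tfrac43\,nZ_k^2/\bar p_k\le\theta_k\qquad(k\in I_2).
\end{equation}

Let $C_1$ be a uniform upper bound for $10/p_0$, and let $\eta=1/(8C_1)$. For type 2 we claim that
\begin{equation}\label{low}
|Z_k|\le\eta\tau_k\qquad(k\in I_1).
\end{equation}
Indeed, the second term in \eqref{score} vanishes. The term $|\xi_k|$ is at most $\eta\tau_k/3$ if $M$ is large. The term $CM\eps k^{-1/2-s}$ is at most $\eta\tau_k/3$ if $k_1$ is large, because $a<s$; this choice of $k_1$ does not involve $M$. The term $CM^2\eps^2k^{-1/2}$ is at most $\eta\tau_k/3$ for large $n$, because $\eps K^a\to0$.

\emph{Step 4: comparing likelihoods.} Define
\[
\chi=\eps g/\|g\|_2\quad\text{(type 1)},\qquad\chi=\eta\sum_{k\in I_1}\sgn(u_k)\tau_k\ph_k\quad\text{(type 2)},
\]
\[
\phi_1=\sum_{k\in I_1}Z_k\ph_k+\chi,\qquad\phi_2=\sum_{k\in I_2}Z_k\ph_k,\qquad r=q+\phi_1+\phi_2 .
\]
Then $r$ is a probability density. It is positive by \eqref{small} and $\|\chi\|_\infty\to0$. It has integral one by (W2); for type 1 we use $\int g=0$ and $\sum_{k\le K}Z_k\int\ph_k=\PP1-\int q=0$. Jensen's inequality and $\log x\le x-1$ give
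\[
\log\int qe^u\ge\int ru-\int r\log\frac rq\ge\int ru-\int\frac{(r-q)^2}q .
\]
Since $u$ lies in the span of the $\ph_k$, $k\in I$, the definition of $Z_k$ gives $\PP u-\int ru=-\langle\chi,u\rangle$. Using $(x+y)^2\le5x^2+\frac54y^2$ we obtain
\begin{equation}\label{dual}
\frac{\ell(f)-\ell(f^*)}n=\PP u-\log\int qe^u\le C_1\|\phi_1\|_2^2-\langle\chi,u\rangle+\frac54\int\frac{\phi_2^2}q .
\end{equation}

To bound the last term, write
\[
\frac{\phi_2}{\sqrt{p_0}}=\sum_{k\in I_2}\frac{Z_k\ph_k}{\sqrt{\bar p_k}}+\sum_{k\in I_2}Z_k\ph_k\big(p_0^{-1/2}-\bar p_k^{-1/2}\big).
\]
By the bounded overlap in (W1), the terms of the second sum with $2^l\le k<2^{l+1}$ have total $L^2$-norm at most $C2^{-ls}(\sum_{I_2}Z_k^2)^{1/2}$. The whole second sum thus has norm at most $CK^{-s}(\sum_{I_2}Z_k^2)^{1/2}$. Since $q/p_0\to1$ uniformly, \eqref{high} yields
\[
\frac54\,n\int\frac{\phi_2^2}q\le\frac43\sum_{k\in I_2}\frac{nZ_k^2}{\bar p_k}\le\sum_{k\in I_2}\theta_k .
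\]

Now consider the first two terms in \eqref{dual}. For type 1, Bessel's inequality and \eqref{vbound} give
\[
\sum_{k\le K}Z_k^2\le CK\frac{\log n}n+2\|q-p_0\|_2^2\le CA\eps^2 .
\]
Hence $\|\phi_1\|_2^2\le CA\eps^2$, while $\langle\chi,u\rangle=\eps\|g\|_2>M_0\eps^2$. Recall from \eqref{rel} that $n\eps^2\ge\gamma K/(2A)$. For type 2, \eqref{low} gives
\[
C_1\|\phi_1\|_2^2-\langle\chi,u\rangle\le(4C_1\eta^2-\eta)\sum_{k\in I_1}\tau_k^2=-\frac\eta2\sum_{k\in I_1}\tau_k^2\le-\frac{\eta M^2\gamma}{4An}\,|I_1| .
\]
So for any given $D$ we can choose $M_0$ and $M$ such that, for both types,
\begin{equation}\label{key}
\ell(f)-\ell(f^*)\le-D\gamma|I_1|+\sum_{k\in I_2}\theta_k .
\end{equation}

\emph{Step 5: summing over $I$.} Fix a nonempty set $I$, with $I_1=I\cap[1,K]$ and $I_2=I\setminus I_1$. For this fixed $I$, the function $f^*$ depends only on $(f_k)_{k\notin I}$. Put $Q_I=\int e^{\ell(f^*)}d\Pi(f)$. By \eqref{key} and independence,
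\[
\int_{I(f)=I}e^{\ell(f)}d\Pi(f)\le Q_I\,e^{-D\gamma|I_1|}\prod_{k\in I_2}\bar\pi_k(n^{-2})e^{\theta_k}.
\]
Changing one coefficient by at most $n^{-2}$ changes $\ell$ by at most $Cn^{-1}\sqrt N\le1$. Restrict the integral to the set where $|f_k-f_k^*|\le n^{-2}$ for all $k\in I$. Then (P1) and (P3) give
\[
\int e^{\ell(f)}d\Pi(f)\ge Q_I\,e^{-|I|}\,e^{-C\gamma|I_1|}\,2^{-|I_2|}.
\]
For large $D$ we conclude that $\Pi[I(f)=I\given X]\le\prod_{k\in I}\rho_k$. Here $\rho_k=n^{-2}$ for $k\le K$, and $\rho_k=2e\,\bar\pi_k(n^{-2})e^{\theta_k}$ for $k>K$. Since $n^{-2}\ge k^{-4\beta-4}$ for $k>K$, \eqref{series} shows that $\sum_k\rho_k\to0$. Therefore
\[
\Pi[I(f)\ne\emptyset\given X]\le\exp\Big(\sum_k\rho_k\Big)-1\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We write $f_{ji}$, $0\le i<2^j$, for the Haar coefficients at level $j$. The constant term does not affect $p_f$, and we set it to zero.

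\emph{The truth.} Let $m$ range over the sequence $10^6,10^{18},10^{54},\dots$, in which each term is the cube of the previous one. Put
\[
n=2^m,\quad t=n^{-0.495},\quad j_0=m^{2/3},\quad j_1=0.49m,\quad j_2=0.97m,\quad j_3=m+2j_0,\quad R=2^{j_0}.
\]
Let $\mathcal X=\{i/R:0\le i<R\}$. At each level $j\ge j_0$, call \emph{marked} the $R$ Haar functions with support $[x,x+2^{-j})$, $x\in\mathcal X$, and let $\Psi_j$ be their sum. Define
\[
f^{(m)}=t\sum_{j_0\le j<j_1}2^{j/2}\Psi_j+t\sum_{j_1\le j<j_2}\Psi_j,\qquad f_0=\sum_mf^{(m)} .
\]
Different $m$ use disjoint levels. Since $1.01\times0.49<0.495$ and $0.51\times0.97<0.495$, the coefficients of $f_0$ at level $j$ are at most $2^{-0.51j}$. Thus $f_0\in\cH^{1/100}(2)$.

Now fix a large $m$. The earlier terms of $f_0$ use levels below $m^{1/3}$. The later terms use levels at least $m^2$, and their sum has supremum norm at most $1/n$. Put $p_0=p_{f_0}$ and $Q=\nu Rm^3/3=n^{o(1)}$.

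\emph{The denominator.} Let $W=\bigcup_{x\in\mathcal X}[x,x+2^{-j_3})$, which has measure $1/(nR)$. A telescoping sum gives
\[
\sum_{j_0\le j<j_3}2^{j/2}\Psi_j=2^{j_3}1_W-R .
\]
Let $F=\sum_{m'\le m}f^{(m')}-t(2^{j_3}1_W-R)$, and let $\tau_j=2^{-j}/n$. Suppose that $|f_{ji}-F_{ji}|\le\tau_j$ for all $j,i$. Then $f$ is within $5/n$, in supremum norm, of $f_0-t2^{j_3}1_W+tR$. Hence $p_f/p_0\ge e^{-10/n}$ outside $W$. With probability at least $1-C/R$ no observation falls in $W$, and then $\cL_n(f)\ge e^{-10}$.

We bound the prior mass of this set of $f$. Let $j_*=2\sqrt m$. The Student density with scale $\sigma$ at a point $y$ is at least $c\sigma^\nu(\sigma+|y|)^{-\nu-1}$.
\begin{itemize}
\item There are at most $2^{j_*+1}$ coefficients with $j\le j_*$. Each contributes a factor at least $e^{-Cm}$, and $m2^{j_*}=o(R)$.
\item For $j>j_*$, the only nonzero coefficients of $F$ are the marked ones with $j_1\le j<j_3$, since those with $j_0\le j<j_1$ have cancelled. They are at most $n$ in absolute value, so each contributes at least $2^{-\nu j^2-Cm}$.
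\item For $j>j_*$ we have $w_j:=\Pi[|f_{ji}|>\tau_j]\le C2^{-\nu j^2/2}$, so that $\sum_{j>j_*}(2e)^jw_j\to0$. The remaining coefficients together contribute at least $1/2$.
\end{itemize}
The mass is thus at least $2^{-(1-0.49^3+o(1))Q}$. Since $1-0.49^3<0.883$, with probability tending to one
\begin{equation}\label{hole}
\int\cL_n\,d\Pi\ge2^{-0.89Q}.
\end{equation}

\emph{The numerator.} Let $U=\{f:\|p_f-p_0\|_\infty\le\frac12\inf p_0\}$, and let $d_H$ be the Hellinger distance. On $U$ we have $\|\log(p_f/p_0)\|_2\le Cd_H(p_f,p_0)$. Let $\varrho=n^{-0.496}=o(t)$, and let $U_1$ be the part of $U$ where $d_H(p_f,p_0)\le\varrho$. On $U_1$, all marked coefficients with $j_0\le j<j_2$ are at least $t/2$. For each of them this has prior probability at most $2^{-\nu j^2+Cm}$. Hence
\[
E_{f_0}\int_{U_1}\cL_n\,d\Pi\le\Pi[U_1]\le2^{-(0.97^3+o(1))Q}\le2^{-0.91Q}.
\]
By \eqref{hole}, the posterior mass of $U_1$ tends to zero.

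It remains to treat $U\setminus U_1$. Let $S(f)=\{(j,i):j>j_*,\ |f_{ji}|>\tau_j\}$, and let $\omega(S)=\sum_{(j,i)\in S}j$. We have $\int e^{\omega(S(f))}d\Pi\le\exp(\sum_{j>j_*}(2e)^jw_j)\le2$. So the set where $\omega(S(f))>n^{0.001}$ has prior mass at most $2\exp(-n^{0.001})$, and vanishing posterior mass by \eqref{hole}.

The number of sets $S$ with $\omega(S)\le n^{0.001}$ is at most
\[
e^{2n^{0.001}}\prod_{j,i}(1+e^{-2j})\le Ce^{2n^{0.001}}.
\]
On $U$ the numbers $2^{j/2}f_{ji}$ are bounded by a constant. Round them to multiples of $n^{-2}$ when $j\le j_*$ or $(j,i)\in S(f)$, and to zero otherwise. This moves $f$ by at most $5/n$ in supremum norm. The part of $U\setminus U_1$ where $\omega(S(f))\le n^{0.001}$ is therefore covered by $\exp(Cn^{0.001}\log n)$ Hellinger balls of radius $C/n$, with centres at distance more than $\varrho$ from $p_0$.

Each such ball can be tested against $p_0$ with both error probabilities at most $e^{-cn\varrho^2}$ \cite[Section 7]{GGV}, and $n\varrho^2=n^{0.008}$. The maximum of these tests has both errors at most $\exp(-cn^{0.008}/2)$. Together with \eqref{hole}, this shows that the posterior mass of this last part tends to zero as well.
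\end{proof}

\emph{Technical lemmas.} In the two lemmas, $\eps_n$ is any sequence with $\eps_n\to0$ and $n\eps_n^2\to\infty$. The prior may depend on $n$, and the model is any of (N), (D) and (C).

\begin{lemma}\label{lem:den}
Suppose that, for some $A$ and all large $n$,
\begin{equation}\label{mass}
\inf_{f_0\in\cF}\Pi[\|f-f_0\|\le A\eps_n]\ge e^{-An\eps_n^2}.
\end{equation}
Then there is $A'$ such that $\int\cL_n\,d\Pi\ge e^{-A'n\eps_n^2}$ with probability tending to one, uniformly over $\cF$. Consequently, sets of prior mass at most $e^{-(A'+1)n\eps_n^2}$ have expected posterior mass tending to zero, uniformly over $\cF$.
\end{lemma}

\begin{proof}
On the ball in \eqref{mass}, the mean and the variance of $-\log\cL_n(f)$ under $P_{f_0}$ are at most $Cn\eps_n^2$. In model (N) this is a direct computation. In models (D) and (C) it follows from \cite[Lemmas 3.1 and 3.2]{VZ}. For one observation, these bound both quantities by $C\|f-f_0\|_\infty^2$ (when this norm is at most one) and by $C\|f-f_0\|_{L^2(G)}^2$, respectively.

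By \cite[Lemma 10]{GV}, if both quantities are at most $x$ on a set $\mathcal B$, then $\int\cL_n\,d\Pi\ge e^{-2x}\Pi[\mathcal B]$ with probability at least $1-1/x$. This proves the first claim. The second follows from $E_{f_0}\cL_n(f)\le1$.
\end{proof}

\begin{lemma}\label{lem:test}
Assume \eqref{mass}. Suppose that for every $D$ there are $D'$ and families $\cI_n$ of at most $e^{D'n\eps_n^2}$ index sets, each with at most $D'n\eps_n^2$ elements, such that for large $n$
\[
\Pi\big[\|f-f^I\|>D'\eps_n\text{ for all }I\in\cI_n\big]\le e^{-Dn\eps_n^2}.
\]
Then $\sup_{f_0\in\cF}E_{f_0}\Pi[d(f,f_0)>M\eps_n\given X]\to0$ for some $M$.
\end{lemma}

\begin{proof}
Take $D=A'+1$, with $A'$ from Lemma \ref{lem:den}. Let $V_I$ be the span of $1$, $f_0$ and $\{\ph_k:k\in I\}$. Call $f$ an \emph{$I$-alternative} if $\|f-f^I\|\le D'\eps_n$ and $d(f,f_0)>M\eps_n$. We construct statistics $T_I$ such that, for all large $M$ and every $I$-alternative $f$,
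\begin{equation}\label{errors}
P_{f_0}(T_I>M\eps_n/4)+P_f(T_I\le M\eps_n/4)\le2e^{-cM^2n\eps_n^2}.
\end{equation}

In model (N), let $\mathsf P_I$ be the orthogonal projection on $V_I$ and let $T_I=\|\mathsf P_I(X-f_0)\|_2$. Under $f$, Gaussian concentration shows that $\|\mathsf P_I(X-f)\|_2$ exceeds $\sqrt{(|I|+2)/n}+x$ with probability at most $e^{-nx^2/2}$. For an $I$-alternative, $\|\mathsf P_I(f-f_0)\|_2\ge(M-D')\eps_n$. This gives \eqref{errors}.

In the other two models, let $P_f$ also denote the law of one observation. Put
\[
T_I=\sup_{u\in V_I}|\PP(\Gamma_u)-P_{f_0}(\Gamma_u)|,
\]
where $\Gamma_u=\{x:u(x)>0\}$ in model (D) and $\Gamma_u=\{(x,y):(2y-1)u(x)>0\}$ in model (C). These are the positivity sets of a vector space of dimension at most $|I|+2$, so they form a class of VC dimension at most $|I|+2$. Hence $E_{f_0}T_I\le C\sqrt{(|I|+2)/n}$ \cite[Chapters 3 and 4]{DL}. By the bounded differences inequality, $T_I$ exceeds its mean by $x$ with probability at most $e^{-2nx^2}$. This bounds the first term in \eqref{errors}.

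Let $f$ be an $I$-alternative and put $v=f-f^I$. In model (D), $\log(p_f/p_{f_0})=u+v$ with $u\in V_I$. On the symmetric difference of $\Gamma_u$ and $\{p_f>p_{f_0}\}$ we have $|u+v|\le|v|$. Therefore
\[
P_f(\Gamma_u)-P_{f_0}(\Gamma_u)\ge\tfrac12d(f,f_0)-\big(e^{\|v\|_\infty}-1\big).
\]
In model (C), take $u=f^I-f_0$. Since $\Lambda$ is increasing and $\frac14$-Lipschitz,
\[
P_f(\Gamma_u)-P_{f_0}(\Gamma_u)=\int\sgn(u)\,(\Lambda\circ f-\Lambda\circ f_0)\,dG\ge d(f,f_0)-\tfrac12\|v\|_{L^1(G)} .
\]
In both models the difference is at least $M\eps_n/3$ for large $M$. Hoeffding's inequality for the single set $\Gamma_u$ then bounds the second term in \eqref{errors}.

Finally, use the test that rejects when $\max_{I\in\cI_n}T_I>M\eps_n/4$. By Lemma \ref{lem:den} and Fubini's theorem,
\[
E_{f_0}\Pi[d(f,f_0)>M\eps_n\given X]\le o(1)+2e^{(D'-cM^2)n\eps_n^2}+e^{A'n\eps_n^2}\big(e^{-Dn\eps_n^2}+2e^{-cM^2n\eps_n^2}\big).
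\]
The right side tends to zero when $M$ is large.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} S. Agapiou and I. Castillo. Heavy-tailed Bayesian nonparametric adaptation. \emph{Ann. Statist.} 52 (2024), 1433--1459. arXiv:2308.04916.
\bibitem{ACE} S. Agapiou, I. Castillo and P. Egels. Heavy-tailed and Horseshoe priors for regression and sparse Besov rates. arXiv:2505.15543 (2025).
\bibitem{ACE2} S. Agapiou, I. Castillo and P. Egels. Leveraging tails for adaptation. arXiv:2606.20480 (2026).
\bibitem{Cai99} T. T. Cai. Adaptive wavelet estimation: a block thresholding and oracle inequality approach. \emph{Ann. Statist.} 27 (1999).
\bibitem{Cai08} T. T. Cai. On information pooling, adaptability and superefficiency in nonparametric function estimation. \emph{J. Multivariate Anal.} 99 (2008).
\bibitem{C08} I. Castillo. Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.} 2 (2008).
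\bibitem{C14} I. Castillo. On Bayesian supremum norm contraction rates. \emph{Ann. Statist.} 42 (2014).
\bibitem{CM} I. Castillo and R. Mismer. Spike and slab P\'olya tree posterior densities: adaptive inference. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
\bibitem{Des} A. Desgagn\'e. Robustness to outliers in location--scale parameter model using log-regularly varying distributions. \emph{Ann. Statist.} 43 (2015).
\bibitem{DL} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{DFG} E. Dolera, S. Favaro and M. Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130 (2026).
\bibitem{GZ} C. Gao and H. H. Zhou. Rate exact Bayesian adaptation with modified block priors. \emph{Ann. Statist.} 44 (2016), 318--345.
\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 (2000).
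\bibitem{GV} S. Ghosal and A. W. van der Vaart. Convergence rates of posterior distributions for noniid observations. \emph{Ann. Statist.} 35 (2007).
\bibitem{GN} E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.
\bibitem{HRS} M. Hoffmann, J. Rousseau and J. Schmidt-Hieber. On adaptive posterior concentration rates. \emph{Ann. Statist.} 43 (2015).
\bibitem{Nau} Z. Naulet. Adaptive Bayesian density estimation in sup-norm. \emph{Bernoulli} 28 (2022). arXiv:1805.05816.
\bibitem{SL} Q. Song and F. Liang. Nearly optimal Bayesian shrinkage for high-dimensional regression. \emph{Sci. China Math.} 66 (2023).
\bibitem{VZ} A. W. van der Vaart and J. H. van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. \emph{Ann. Statist.} 36 (2008).
\bibitem{Yat} Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13 (1985).
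\end{thebibliography}

\end{document}
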